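\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\A}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Attractors in the vanishing viscosity limit]
{A short proof of the vanishing viscosity limit for attractors of the
damped Navier--Stokes system in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chepyzhov, Ilyin and Zelik proved that the damped and driven Euler system
in a bounded planar domain has a strong global attractor in $H^1$, and that
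the attractors of the damped Navier--Stokes system with stress free boundary
conditions approach it in $H^1$ as the viscosity vanishes. We give a short
self-contained proof that uses neither the DiPerna--Lions theory nor weak
attractors. The enstrophy equality for every weak Euler solution is obtained
by testing the vorticity equation with a solution of a linear parabolic
problem. All statements about attractors then follow from one compactness
lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note concerns the long-time behaviour of the damped and driven
Navier--Stokes system
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\partial_tu+(u\cdot\nabla)u+\nabla p+ru=\nu\Delta u+g(x),\\
\div u=0,\quad u(0)=u^0,
\end{array}
\right.
\end{equation}
and of the damped Euler system, which is the case $\nu=0$. The domain
$\Omega\subset\mathbb R^2$ is bounded, has a $C^2$ boundary, and may be
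multiply connected. The boundary conditions are
\begin{equation}\label{bc}
u\cdot n|_{\partial\Omega}=0\quad(\nu\ge0),\qquad
\curl u|_{\partial\Omega}=0\quad(\nu>0).
\end{equation}
The term $ru$, with $r>0$, models Ekman friction \cite{Ped} and keeps the
system dissipative at $\nu=0$. The phase space $\HH$ consists of the
divergence free $H^1$ vector fields tangent to $\partial\Omega$, and we
assume throughout that $g\in\HH$.

For $\nu>0$ the attractors and their dimension were studied in \cite{IMT}.
For $\nu=0$ there is no smoothing, and no uniqueness theorem is available in
$\HH$. Attractors were first found in the weak topology \cite{Il,CV}. Strong
attractors were constructed on the torus for bounded $\curl g$ in \cite{CVZ},
and in the plane without this restriction in \cite{CIZ17}. Strong convergence
of attractors in the plane as $\nu\to0^+$ was shown in \cite{IC}; see also
\cite{Wag}.

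Bounded domains were treated by Chepyzhov, Ilyin and Zelik \cite{CIZ}, whose
main theorem is the following. \emph{The multivalued semigroup formed by all
weak solutions of the damped Euler system has a global attractor $\A_0$, which
is compact and attracting in the norm of $\HH$. For every $\delta>0$ there is
$\nu(\delta)>0$ such that the attractors $\A_\nu$ of \eqref{NS}, \eqref{bc}
satisfy}
\begin{equation}\label{main}
\A_\nu\subset\mathscr O_\delta(\A_0)\qquad\text{for }0<\nu\le\nu(\delta),
\end{equation}
\emph{where $\mathscr O_\delta$ denotes the $\delta$-neighbourhood in $\HH$.}
We reprove this theorem under the same hypotheses, including the existence of
the sets $\A_\nu$. The proof is simpler in two respects.

The first concerns the main difficulty, which is the enstrophy equality for an
arbitrary weak Euler solution. In \cite{CIZ} the vorticity equation is
extended to the whole plane, and the theory of renormalized solutions
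\cite{DL} is applied. The results of \cite{CIZ17,Wag} also rest on that
theory. We neither quote nor reprove it. Instead we test the vorticity
equation with a solution $z$ of
\[
\partial_tz+u\cdot\nabla z=\eps\Delta z+f,\qquad z|_{\partial\Omega}=0.
\]
The only error term is the scalar product of the vorticity with
$\eps\Delta z$. The maximum principle and one energy estimate show that
$\eps\Delta z$ is bounded in $L^2$. It therefore tends weakly to zero, and the
error disappears. No mollifiers, commutators or renormalizations occur. Since
$z$ vanishes on $\partial\Omega$, the boundary needs no separate treatment.

The second concerns the dynamics. In \cite{CIZ} the sets $\A_\nu$, $\nu>0$,
are obtained from parabolic smoothing, a weak attractor for $\nu=0$ is
obtained from the Babin--Vishik theory \cite{BV}, and the energy method is
then applied twice. We define $\A_\nu$ for all $\nu\ge0$ by means of bounded
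complete trajectories and apply the energy method once.

Several ingredients are borrowed. The energy method is that of
\cite{Ball,MRW}, as adapted to this system in \cite{CVZ,CIZ17,IC,CIZ}.
Wagner \cite{Wag} observed, in the plane, that the same argument serves for
fixed and for vanishing viscosity. The Galerkin basis is the one used in
\cite{CIZ}. Duality arguments for transport equations go back at least to
\cite{DL}; see also \cite{BC}, and \cite{CS} for viscous dual problems. The
closest precursor of our estimate for $z$ is due to L\'evy \cite{Levy}, who
combined the maximum principle with a second-order energy estimate for the
adjoint of a transport--diffusion equation with $H^1$ drift, and used them
together with a commutator lemma. The quantity $\eps\Delta z$ also appears in
the study of vanishing diffusivity in \cite{BN}. Our Lemma~\ref{L:transport}
is a known type of statement in the DiPerna--Lions theory. The contribution
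here is its direct proof by weak convergence of $\eps\Delta z$.

Section~\ref{S:spaces} fixes the setting. Section~\ref{S:balance} proves the
balance of energy and enstrophy and the existence of solutions. The attractors
are constructed in Section~\ref{S:attr}, and \eqref{main} is derived in
Section~\ref{S:usc}.

\section{Function spaces and solutions}\label{S:spaces}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$L^2(\Omega)$, and set $u^\perp=(-u^2,u^1)$,
$\nabla^\perp=(-\partial_2,\partial_1)$ and
$\omega=\curl u=\partial_1u^2-\partial_2u^1$. Let
\[
\HH=\{u\in H^1(\Omega)^2:\ \div u=0,\ u\cdot n|_{\partial\Omega}=0\},\qquad
W=H^2(\Omega)\cap H^1_0(\Omega),
\]
and let $\mathcal H$ be the closure of $\HH$ in $L^2$. We use the following
textbook facts.

\begin{itemize}
\item[(a)] The scalar product $(u,v)_1=(u,v)+(\curl u,\curl v)$ defines on
$\HH$ a norm $\|\cdot\|_1$ equivalent to the $H^1$ norm
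\cite[Ch.~I, \S3]{GR}. The map $\Delta:W\to L^2$ is an isomorphism
\cite[Ch.~8]{GT}. In particular, the eigenfunctions $\varphi_j$ of the
Dirichlet Laplacian, $-\Delta\varphi_j=\lambda_j\varphi_j$, form an orthogonal
basis of $L^2$, of $H^1_0$, and of $W$ with the norm $\|\Delta\cdot\|$.
\item[(b)] The embeddings $H^1\subset L^p$, $p<\infty$, are compact,
$W\subset L^\infty$, and $\|v\|_{L^4}^2\le C\|v\|\,\|v\|_{H^1}$.
\item[(c)] If $X\subset Y\subset X'$ is a Hilbert triple, $y\in L^2(0,T;X)$
and $\partial_ty\in L^2(0,T;X')$, then $y\in C([0,T];Y)$, and $\|y\|_Y^2$ is
absolutely continuous with derivative $2\langle\partial_ty,y\rangle$
\cite[Lemma~III.1.2]{Tem}.
\end{itemize}

The form $b(u,v,w)=((u\cdot\nabla)v,w)$ is bounded on $\HH$. Integration by
parts and the identity $(u\cdot\nabla)u=\omega u^\perp+\frac12\nabla|u|^2$
give, for $u,v,w\in\HH$ and $\varphi\in H^1_0$,
\begin{gather}
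b(u,v,w)=-b(u,w,v),\qquad b(u,u,v)=(\omega u^\perp,v),\label{b}\\
(u,\nabla^\perp\varphi)=-(\omega,\varphi),\qquad
(u\cdot\nabla\varphi,\varphi)=0.\label{parts}
\end{gather}
If $\varphi\in W$, then $\nabla^\perp\varphi\in\HH$ and
$\curl\nabla^\perp\varphi=\Delta\varphi$.

\begin{lemma}\label{L:est}
For $u\in\HH$ and $z\in W$,
\begin{equation}\label{est}
|(u\cdot\nabla z,\Delta z)|\le C\|u\|_1\|\nabla z\|_{L^4}^2,\qquad
\|\nabla z\|_{L^4}^2\le C\|z\|_{L^\infty}\|\Delta z\|.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=\nabla^\perp z$, so that $v^\perp=-\nabla z$ and $\curl v=\Delta z$.
By \eqref{b},
\[
(u\cdot\nabla z,\Delta z)=-b(v,v,u)=b(v,u,v),
\]
and H\"older's inequality gives the first bound. The second is a
Gagliardo--Nirenberg inequality, which follows from
\[
\int_\Omega|\nabla z|^4dx=-\int_\Omega z\div(|\nabla z|^2\nabla z)\,dx
\le C\|z\|_{L^\infty}\|\nabla z\|_{L^4}^2\|z\|_{H^2}.\qedhere
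\]
\end{proof}

To treat all $\nu\ge0$ together, we set for $u,v\in\HH$
\[
N_\nu(u,v)=(g-ru,v)-b(u,u,v)-\nu(\omega,\curl v).
\]
We also set $D_0(u)=0$ and, for $\nu>0$,
\[
D_\nu(u)=
\begin{cases}
\nu(\|\omega\|^2+\|\nabla\omega\|^2)&\text{if }\omega\in H^1_0,\\
+\infty&\text{otherwise}.
\end{cases}
\]
If $\nu_n\to\nu$ and $u_n\rightharpoonup u$ weakly in $\HH$, then
\begin{equation}\label{lsc}
N_{\nu_n}(u_n,v)\to N_\nu(u,v),\qquad
D_\nu(u)\le\liminf_{n\to\infty}D_{\nu_n}(u_n).
\end{equation}
The first relation holds because $u_n\to u$ in $L^4$. The second is trivial
for $\nu=0$, and for $\nu>0$ it follows from the weak compactness of balls in
$H^1_0$.

\begin{definition}\label{D:sol}
A \emph{solution with viscosity $\nu\ge0$} on a closed, possibly unbounded,
interval $I$ is a weakly continuous function $u:I\to\HH$ such that
$D_\nu(u)\in L^1_{\rm loc}(I)$ and
\begin{equation}\label{sol}
(u(t)-u(s),v)=\int_s^tN_\nu(u(\tau),v)\,d\tau
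\end{equation}
for all $s,t\in I$ and $v\in\HH$.
\end{definition}

Solutions are locally bounded in $\HH$. They can be shifted in time,
restricted, and glued at a common endpoint value.

For $\nu=0$ this is exactly the class used in \cite{CIZ}, namely all
$u\in L^\infty(0,T;\HH)$ satisfying $\frac d{dt}(u,v)=N_0(u,v)$ in the sense
of distributions for every $v\in\HH$. Indeed, such a function has
$\partial_tu\in L^\infty(0,T;(\HH)')$, and so has a weakly continuous
representative. For $\nu>0$ the condition on $D_\nu$ means that
$\omega\in L^2_{\rm loc}(I;H^1_0)$, which expresses the second condition in
\eqref{bc}. The strong solutions used in \cite{CIZ} belong to this class, and
by the uniqueness in Theorem~\ref{T:exist} they generate the same semigroup.

\section{Energy-enstrophy balance and existence of solutions}\label{S:balance}

We begin with the linear transport equation. Let $Q=(0,T)\times\Omega$.

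\begin{lemma}\label{L:transport}
Let $u\in L^\infty(0,T;\HH)$ and $F\in L^2(Q)$. Suppose that
$\theta:[0,T]\to L^2(\Omega)$ is weakly continuous and that, in the sense of
distributions on $(0,T)$,
\begin{equation}\label{transport}
\frac d{dt}(\theta,\varphi)=(\theta,u\cdot\nabla\varphi)+(F,\varphi)
\qquad\text{for all }\varphi\in W.
\end{equation}
Then
\begin{equation}\label{L2}
\|\theta(T)\|^2=\|\theta(0)\|^2+2\int_0^T(F,\theta)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{L2} with the sign $\ge$. Applying that inequality
to $\theta(T-t)$, $-u(T-t)$, $-F(T-t)$ gives the opposite one.

\emph{Step 1. The test function.} Fix $z_0\in C_0^\infty(\Omega)$ and
$f\in C_0^\infty(Q)$. For $0<\eps\le1$ the linear problem
\begin{equation}\label{z}
\partial_tz+u\cdot\nabla z=\eps\Delta z+f,\qquad
z|_{\partial\Omega}=0,\qquad z(0)=z_0
\end{equation}
has a solution $z=z_\eps\in L^2(0,T;W)$ with $\partial_tz\in L^2(Q)$. Indeed,
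its Galerkin approximations in the basis $\{\varphi_j\}$ satisfy
\begin{equation}\label{zH1}
\frac12\frac d{dt}\|\nabla z\|^2+\eps\|\Delta z\|^2
=(u\cdot\nabla z,\Delta z)-(f,\Delta z).
\end{equation}
By the first bound in \eqref{est} and by (b), the right-hand side is at most
$(C\|u\|_1\|\nabla z\|+\|f\|)\|\Delta z\|$. For fixed $\eps$, Gronwall's
inequality therefore bounds the approximations in $L^2(0,T;W)$. The equation
then bounds their time derivatives in $L^2(Q)$, and a weak limit solves
\eqref{z}. By (c), applied to $W\subset H^1_0\subset L^2$, this limit belongs
to $C([0,T];H^1_0)$ and also satisfies \eqref{zH1}.

Multiply \eqref{z} by $z^{p-1}$, where $p\ge2$ is an even integer. The
transport term integrates to zero and the diffusion term is nonpositive, so
\begin{equation}\label{zp}
\frac1p\frac d{dt}\|z\|_{L^p}^p\le(f,z^{p-1}),\qquad
\|z(t)\|_{L^p}\le\|z_0\|_{L^p}+\int_0^T\|f\|_{L^p}\,d\tau.
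\end{equation}
Letting $p\to\infty$, we see that $z$ is bounded in $L^\infty(Q)$ uniformly in
$\eps$.

\emph{Step 2. Weak convergence of $\eps\Delta z$.} By both bounds in
\eqref{est}, the right-hand side of \eqref{zH1} is now at most
$K\|\Delta z\|$, with $K$ independent of $\eps$ and $t$. Multiplying by
$2\eps$ gives
\[
\eps\frac d{dt}\|\nabla z\|^2+2\|\eps\Delta z\|^2
\le2K\|\eps\Delta z\|\le K^2+\|\eps\Delta z\|^2.
\]
Hence $\|\eps\Delta z\|_{L^2(Q)}^2\le\|\nabla z_0\|^2+TK^2$. Moreover,
$\eps z\to0$ uniformly, so $\eps\Delta z\to0$ in the sense of distributions.
Therefore
\begin{equation}\label{weak0}
\eps\Delta z\rightharpoonup0\quad\text{weakly in }L^2(Q)
\quad\text{as }\eps\to0.
\end{equation}

\emph{Step 3. Testing.} Let $z^m$ be the orthogonal projection of $z$ onto the
span of $\varphi_1,\dots,\varphi_m$. By \eqref{transport} and the product rule
for scalar functions,
\[
(\theta,z^m)\Big|_0^T=\int_0^T
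\bigl[(\theta,\partial_tz^m+u\cdot\nabla z^m)+(F,z^m)\bigr]dt.
\]
As $m\to\infty$, we have $z^m\to z$ in $L^2(0,T;W)$,
$\partial_tz^m\to\partial_tz$ in $L^2(Q)$, and $z^m(t)\to z(t)$ in $L^2$ for
every $t$. Thus, by \eqref{z},
\[
(\theta(T),z(T))=(\theta(0),z_0)+\int_0^T
\bigl[(\theta,f+\eps\Delta z)+(F,z)\bigr]dt.
\]
Also $\|z(T)\|^2\le\|z_0\|^2+2\int_0^T(f,z)\,dt$, by \eqref{zp} with $p=2$.
Consequently,
\begin{align*}
\|\theta(T)\|^2&\ge2(\theta(T),z(T))-\|z(T)\|^2\\
&\ge2(\theta(0),z_0)-\|z_0\|^2+2\int_0^T
\bigl[(\theta,f)+(\theta,\eps\Delta z)+(F-f,z)\bigr]dt.
\end{align*}
Let $\eps\to0$. The term containing $\eps\Delta z$ vanishes by \eqref{weak0}.
By \eqref{zp}, for every $\eps$,
\[
\int_0^T|(F-f,z)|\,dt\le
\|F-f\|_{L^1(0,T;L^2)}\bigl(\|z_0\|+\|f\|_{L^1(0,T;L^2)}\bigr).
\]
Letting next $z_0\to\theta(0)$ in $L^2(\Omega)$ and $f\to F$ in $L^2(Q)$, we
obtain the required inequality.
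\end{proof}

\begin{theorem}\label{T:balance}
For every solution with viscosity $\nu\ge0$, the function $\|u\|_1^2$ is
locally absolutely continuous and
\begin{equation}\label{balance}
\frac12\frac d{dt}\|u\|_1^2+D_\nu(u)+r\|u\|_1^2=(g,u)_1.
\end{equation}
In particular, $u$ is continuous with values in $\HH$, and
\begin{equation}\label{diss}
\|u(t)\|_1^2\le e^{-r(t-s)}\|u(s)\|_1^2+r^{-2}\|g\|_1^2,\qquad t\ge s.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{sol}, $\partial_tu$ is locally bounded in $(\HH)'$. So (c), applied
to $\HH\subset\mathcal H\subset(\HH)'$, and \eqref{b} give
\begin{equation}\label{energy}
\frac12\frac d{dt}\|u\|^2+\nu\|\omega\|^2+r\|u\|^2=(g,u).
\end{equation}
Put $G=\curl g$ and take $v=-\nabla^\perp\varphi$, $\varphi\in W$, in
\eqref{sol}. By \eqref{b} and \eqref{parts},
\[
\frac d{dt}(\omega,\varphi)
=(\omega,u\cdot\nabla\varphi+\nu\Delta\varphi)+(G-r\omega,\varphi).
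\]
We claim that
\begin{equation}\label{enstrophy}
\frac12\frac d{dt}\|\omega\|^2+\nu\|\nabla\omega\|^2+r\|\omega\|^2=(G,\omega),
\end{equation}
where the second term is absent if $\nu=0$. For $\nu=0$ this is
Lemma~\ref{L:transport}, applied to $\theta=e^{rt}\omega$ and $F=e^{rt}G$ on
an arbitrary compact time interval. For $\nu>0$ we have
$\omega\in L^2_{\rm loc}(I;H^1_0)$, hence
$\omega u\in L^2_{\rm loc}(I;L^2)$ and
$\partial_t\omega\in L^2_{\rm loc}(I;H^{-1})$. Then \eqref{enstrophy} follows
from (c) and \eqref{parts}.

The sum of \eqref{energy} and \eqref{enstrophy} is \eqref{balance}. Weak
continuity and continuity of the norm imply strong continuity. Finally,
\eqref{diss} follows from $2(g,u)_1\le r\|u\|_1^2+r^{-1}\|g\|_1^2$ and
Gronwall's inequality.
\end{proof}

We turn to existence. The space $H_c=\{u\in\HH:\curl u=0\}$ is finite
dimensional, since the $L^2$ and $H^1$ norms are equivalent on it. Set
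\[
V_n=H_c+\operatorname{span}
\{\nabla^\perp\varphi_1,\dots,\nabla^\perp\varphi_n\}.
\]
Since $(u,\nabla^\perp\varphi_j)_1=-(1+\lambda_j)(\omega,\varphi_j)$, a field
orthogonal in $\HH$ to every $V_n$ lies in $H_c$ and is therefore zero. Thus
$\bigcup_nV_n$ is dense in $\HH$. The next lemma applies both to Galerkin
approximations and to solutions.

\begin{lemma}\label{L:limit}
Let $0\le\nu_n\to\nu$, and let either $s_n\equiv0$ or $s_n\to-\infty$. Suppose
that continuous functions $u_n:[s_n,\infty)\to\HH$ satisfy, with viscosity
$\nu_n$, the balance \eqref{balance} and the equation \eqref{sol} for
$v\in V_n$. Suppose also that $\sup_n\|u_n(s_n)\|_1<\infty$. Then the $u_n$
are uniformly bounded in $\HH$, and along a subsequence
$u_n(t)\rightharpoonup u(t)$ in $\HH$ for every $t$. The limit $u$ is a
bounded solution with viscosity $\nu$ on $[0,\infty)$ or on $\mathbb R$,
respectively.
\end{lemma}

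\begin{proof}
The balance implies \eqref{diss}, so the $u_n$ are uniformly bounded. It then
also gives $\int_s^tD_{\nu_n}(u_n)\,d\tau\le C(1+t-s)$. For $v\in V_m$ and
$n\ge m$, the functions $(u_n(t),v)$ are uniformly Lipschitz by \eqref{sol}.
By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence
they converge for all $t$ and all $v\in\bigcup_mV_m$. By boundedness and
density, $u_n(t)$ has a weak limit $u(t)$ in $\HH$ for every $t$.

Now \eqref{lsc} and dominated convergence give \eqref{sol} for $u$, first for
$v\in\bigcup_mV_m$ and then for all $v\in\HH$. Being bounded, $u$ is therefore
weakly continuous. Finally, $D_\nu(u)$ is locally integrable by \eqref{lsc}
and Fatou's lemma.
\end{proof}

\begin{theorem}\label{T:exist}
For every $\nu\ge0$ and $u^0\in\HH$ there is a solution on $[0,\infty)$ with
$u(0)=u^0$. It is unique if $\nu>0$.
\end{theorem}

\begin{proof}
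Let $u_n(t)\in V_n$ solve the system of ordinary differential equations
$\frac d{dt}(u_n,v)=N_\nu(u_n,v)$, $v\in V_n$, with $u_n(0)\to u^0$ in $\HH$.
Since $\omega_n=\curl u_n$ is a combination of $\varphi_1,\dots,\varphi_n$, we
may take $v=u_n-\nabla^\perp\omega_n$. For this $v$, by \eqref{b} and
\eqref{parts}, we have $(w,v)=(w,u_n)_1$ for all $w\in\HH$, and
\[
b(u_n,u_n,v)=-(\omega_n,u_n\cdot\nabla\omega_n)=0,\qquad
\nu(\omega_n,\curl v)=D_\nu(u_n).
\]
So $u_n$ satisfies \eqref{balance} and hence exists for all $t\ge0$.
Lemma~\ref{L:limit} provides a solution.

If $w=u-\tilde u$ is the difference of two solutions, then by (c), \eqref{b}
and (b),
\[
\frac12\frac d{dt}\|w\|^2+\min(\nu,r)\|w\|_1^2\le|b(w,u,w)|
\le C\|u\|_1\|w\|\,\|w\|_1.
\]
For $\nu>0$ uniqueness follows from Young's and Gronwall's inequalities.
\end{proof}

\section{Global attractors}\label{S:attr}

For $B\subset\HH$, let $S_\nu(t)B$ be the set of values $u(t)$ of all
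solutions on $[0,\infty)$ with viscosity $\nu$ and $u(0)\in B$. By
Theorem~\ref{T:exist} and gluing, every solution on $[0,T]$ extends to
$[0,\infty)$, and $S_\nu(t+s)=S_\nu(t)S_\nu(s)$. We write
\[
\dist(X,Y)=\sup_{x\in X}\inf_{y\in Y}\|x-y\|_1.
\]

\begin{definition}
A nonempty compact set $\A\subset\HH$ is a \emph{global attractor} of
$S_\nu(t)$ if $S_\nu(t)\A=\A$ for all $t\ge0$, and
$\dist(S_\nu(t)B,\A)\to0$ as $t\to\infty$ for every bounded $B\subset\HH$.
\end{definition}

There is at most one such set, since two of them would attract each other.
Our candidate is
\[
\A_\nu=\{u(0):\ u\text{ is a solution on }\mathbb R
\text{ with viscosity }\nu,\text{ bounded in }\HH\}.
\]
Letting $s\to-\infty$ in \eqref{diss}, we find that for all $\nu\ge0$
\begin{equation}\label{ball}
\A_\nu\subset B_0:=\{u\in\HH:\ \|u\|_1\le r^{-1}\|g\|_1\}.
\end{equation}

\begin{lemma}\label{L:compact}
Let $0\le\nu_n\to\nu$ and $t_n\to\infty$, and let $B\subset\HH$ be bounded.
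Then every sequence $x_n\in S_{\nu_n}(t_n)B$ has a subsequence converging
strongly in $\HH$ to a point of $\A_\nu$.
\end{lemma}

\begin{proof}
Write $x_n=u_n(0)$, where $u_n$ is a solution on $[-t_n,\infty)$ with
viscosity $\nu_n$ and $u_n(-t_n)\in B$. By Theorem~\ref{T:balance} and
Lemma~\ref{L:limit}, the $u_n$ are uniformly bounded, and a subsequence
converges weakly at every time to a bounded solution $u$ on $\mathbb R$ with
viscosity $\nu$. In particular, $x_n\rightharpoonup u(0)\in\A_\nu$.

Integrating \eqref{balance} with the weight $2e^{2rt}$ gives
\begin{multline*}
\|x_n\|_1^2=e^{-2rt_n}\|u_n(-t_n)\|_1^2
+2\int_{-t_n}^0e^{2rt}(g,u_n)_1\,dt\\
-2\int_{-t_n}^0e^{2rt}D_{\nu_n}(u_n)\,dt.
\end{multline*}
The first term on the right tends to zero. We apply dominated convergence to
the second, and \eqref{lsc} and Fatou's lemma to the third. This yields
\[
\limsup_{n\to\infty}\|x_n\|_1^2\le
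2\int_{-\infty}^0e^{2rt}\bigl[(g,u)_1-D_\nu(u)\bigr]dt=\|u(0)\|_1^2.
\]
The last equality is \eqref{balance} for the bounded solution $u$, integrated
over $(-\infty,0]$ with the same weight. Together with the weak convergence,
this shows that $x_n\to u(0)$ strongly.
\end{proof}

\begin{theorem}\label{T:attr}
For every $\nu\ge0$, the set $\A_\nu$ is the global attractor of $S_\nu(t)$.
\end{theorem}

\begin{proof}
Let $u$ be a bounded solution on $\mathbb R$. All its values lie in $\A_\nu$,
and $u(0)\in S_\nu(t)\{u(-t)\}$. Hence $\A_\nu\subset S_\nu(t)\A_\nu$.
Conversely, any solution starting at $u(0)$ can be glued to
$u|_{(-\infty,0]}$, and the result is bounded by \eqref{diss}. Hence
$S_\nu(t)\A_\nu\subset\A_\nu$.

The remaining properties follow from Lemma~\ref{L:compact} with
$\nu_n\equiv\nu$. Taking $B=\{0\}$ shows that $\A_\nu$ is nonempty. Any
sequence $x_n\in\A_\nu$ satisfies $x_n\in S_\nu(n)B_0$ by invariance and
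\eqref{ball}, so $\A_\nu$ is compact. If a bounded set $B$ were not attracted,
there would be $t_n\to\infty$ and $x_n\in S_\nu(t_n)B$ staying a fixed
positive distance from $\A_\nu$, contrary to the lemma.
\end{proof}

\section{Upper semi-continuity with respect to the viscosity}\label{S:usc}

\begin{theorem}\label{T:usc}
For every $\nu_*\ge0$,
\[
\lim_{\nu\to\nu_*}\dist(\A_\nu,\A_{\nu_*})=0.
\]
In particular, the case $\nu_*=0$ gives \eqref{main}.
\end{theorem}

\begin{proof}
Otherwise there are $\delta>0$, $\nu_n\to\nu_*$ and $x_n\in\A_{\nu_n}$ at
distance at least $\delta$ from $\A_{\nu_*}$. By invariance and \eqref{ball},
$x_n\in S_{\nu_n}(n)B_0$. By Lemma~\ref{L:compact}, a subsequence converges to
a point of $\A_{\nu_*}$, which is a contradiction.
\end{proof}

\begin{remark}
Lemma~\ref{L:compact} also shows that $\dist(S_\nu(t)B,\A_0)\to0$ for every
bounded $B\subset\HH$ as $t\to\infty$ and $\nu\to0^+$ simultaneously, with no
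relation required between $t$ and $\nu$.
\end{remark}

\end{document}
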